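\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}

\title{H\"older estimates and blow-up for degenerate and singular parabolic Maxwell systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove interior regularity estimates for weak solutions of
\begin{equation}\label{Eq}\tag{Eq}
   u_t+d^*\big(|du|^{p-2}du\big)=f \quad\mbox{in}\quad Q_1\subset\R^{n+1},
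\end{equation}
where $u$ is a vector valued differential form of any degree. If $p>\frac{2n}{n+2}$ and $f\in L^{q,r}$ with $\frac nq+\frac2r<1$, then $du$ is locally H\"older continuous. This is the parabolic counterpart of Uhlenbeck's theorem for differential forms. In particular, the current density in the three dimensional power law model of superconductivity is H\"older continuous. We also show that there is no De Giorgi--Nash theorem for this model. For every $p>1$, including $p=2$, a measurable scalar resistivity lying between two positive constants can make the magnetic field blow up in $L^s$, for any prescribed $s>2$.
\end{abstract}

\maketitle

\section{Introduction}

Slowly varying electromagnetic fields in conductors are governed by Maxwell's equations without the displacement current. This approximation underlies the theory of eddy currents, of induction heating and of type-II superconductors. When the electric field is related to the current density $J=\curl H$ by a power law, the magnetic field solves
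\begin{equation}\label{Max}
  H_t+\curl\big(a\,|\curl H|^{p-2}\curl H\big)=f,\qquad \dive H=0,
\end{equation}
where $a>0$ is the resistivity. Ohm's law is the case $p=2$, and Bean's critical state model is the limit $p\to\infty$. Weak solutions were constructed by Yin \cite{Y1}, by Yin, Li and Zou \cite{YLZ}, and by Miranda, Rodrigues and Santos \cite{MRS}. Fields with planar symmetry reduce to the scalar $p$-Laplace or porous medium equations. For general three dimensional fields and $p\neq2$, it has been an open problem, as far as we know, whether $J$ is continuous, even when $a\equiv1$ and $f\equiv0$.

For $a\equiv 1$, system \eqref{Max} is the case $n=3$, $k=2$ of \eqref{Eq}, where $k$ denotes the degree of $du$. The stationary theory covers every $k$. Uhlenbeck \cite{U} proved that $du$ is H\"older continuous for $p\ge2$, and Hamburger \cite{H1} treated $1<p<2$. See Yin \cite{Y2} for the stationary version of \eqref{Max} and Sil \cite{Sil} for borderline sources. The evolution problem is understood in the two extreme degrees. For $k=1$ it is the parabolic $p$-Laplace system, settled by DiBenedetto and Friedman \cite{DF1,DF2} and Wiegner \cite{W}. For $k=n$, the form $du$ solves a porous medium system, see Liao \cite{Liao}. In general degree, Hamburger \cite{H2} studied a different, normalized flow on closed manifolds. The purpose of this paper is to treat \eqref{Eq} in all degrees.

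Throughout, we write
$$
  \kappa:=\frac nq+\frac2r .
$$
Our main result, Theorem \ref{main}, states that if $p>\frac{2n}{n+2}$ and $\kappa<1$, then $du$ is locally H\"older continuous, with spatial exponent
\begin{equation}\label{alpha}
  \alpha:=\min\left\{\alpha_0,\ \frac{1-\kappa}{1+(p-2)_+\left(1-\frac1r\right)}\right\}.
\end{equation}
Here $\alpha_0>0$ does not depend on $q$ or $r$. Consequently, for $a\equiv1$ and $p>\frac65$, both $H$ and $\nabla H$ are H\"older continuous (Corollary \ref{cor}).

We then turn to rough resistivities. For $p=2$ and a measurable $a=a(x)$ lying between two positive constants, $H$ is H\"older continuous, by a theorem of Kang, Kim and Minut \cite{KKM}. See also \cite{FFV} and \cite[Section 7]{KK}. The method of \cite{KKM} admits a dependence on time only under a regularity assumption in $t$. Theorem \ref{blow} shows that some assumption is necessary: for measurable $a(x,t)$ and every $p>1$, the field $H$ need not be bounded.

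The following table summarizes the regularity of $du$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Degree & Model & Stationary theory & Parabolic theory\\ \hline
$k=1$ & $p$-Laplace system & \cite{U,H1} & \cite{DF1,DF2,W}\\ \hline
$1<k<n$ & Maxwell system & \cite{U,H1} & Theorem \ref{main}\\ \hline
$k=n$ & porous medium system & elementary & \cite{Liao}\\ \hline
\end{tabular}
\end{center}

The proof uses several known ideas. The pointwise identities for closed forms go back to \cite{U}. Intrinsic cylinders and the alternative between a degenerate and a nondegenerate regime come from \cite{DF2}. The truncation in \eqref{T} is familiar from very degenerate problems, see \cite{BDGP}. Sources with mixed norms are handled by compactness and scaling, as in Teixeira and Urbano \cite{TU} and da Silva and Teixeira \cite{dST}. The difficulty for $k\ge2$ is that $du$ does not control $\nabla u$, and that \eqref{Eq} has no smoothing effect on closed forms. We therefore construct approximations whose difference from a mollification of $u$ is co-closed, and from then on we estimate $du$ alone.

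\section{Definitions and preliminary results}

Fix $n\ge2$, $1\le k\le n$ and $N\ge1$. Until the end of Section \ref{sec:holder} we assume that $p>\frac{2n}{n+2}$, and that $q,r\in[1,\infty]$ satisfy $\kappa<1$. In particular $q,r>2$. A constant is \textit{universal} if it depends only on $n,k,N$ and $p$.

We write $Q_\rho(x_0,t_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0)$ and $Q_\rho=Q_\rho(0,0)$. The symbols $L^{q,r}$ and $L^2H^s$ stand for $L^r_tL^q_x$ and $L^2_tH^s_x$. A \textit{cutoff} for a cylinder is a smooth nonnegative function on its closure that vanishes near the parabolic boundary. It need not vanish at the top. Suprema and oscillations are essential ones, and $\nabla$, $d$, $d^*$ act on $x$ only.

Let $\Lambda^k$ be the Euclidean space of $\R^N$-valued alternating $k$-forms on $\R^n$. For $z\in\R^n$, let $\iota_z$ be the adjoint of $z\wedge$, and put $\iota_i=\iota_{e_i}$. Then
$$
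 d=\sum_ie_i\wedge\partial_i,\qquad d^*=-\sum_i\iota_i\partial_i,\qquad dd^*+d^*d=-\Delta,
$$
and
\begin{equation}\label{alg}
 \iota_i(z\wedge\xi)+z\wedge\iota_i\xi=z_i\,\xi,\qquad |z\wedge\xi|^2+|\iota_z\xi|^2=|z|^2|\xi|^2 .
\end{equation}
We set $A(\xi):=|\xi|^{p-2}\xi$.

\begin{definition}
A \textit{weak solution} of \eqref{Eq} is a map $u\in L^1(Q_1;\Lambda^{k-1})$ with $du\in L^p(Q_1;\Lambda^k)$ that satisfies \eqref{Eq} in the sense of distributions, where $f\in L^{q,r}(Q_1;\Lambda^{k-1})$. It is \textit{normalized} if $|du|\le1$ in $Q_1$.
\end{definition}

Define the first order operators
$$
 S_i[E]:=\partial_iE-\iota_i\,dE,\qquad\mbox{so that}\qquad -dd^*E=\sum_i\partial_iS_i[E].
$$
Applying $d$ to \eqref{Eq}, we see that $\omega=du$ solves
\begin{equation}\label{om}
 d\omega=0,\qquad \omega_t=\sum_i\partial_i\big(S_i[A(\omega)]+e_i\wedge f\big).
\end{equation}
Since $\sum_i\langle\iota_idE,\partial_i\zeta\rangle=\langle dE,d\zeta\rangle$, we have the pointwise identity
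\begin{equation}\label{null}
 \sum_i\langle S_i[E],\partial_i\zeta\rangle=\sum_i\langle\partial_iE,\partial_i\zeta\rangle\qquad\mbox{whenever } d\zeta=0 .
\end{equation}

For $\ell>0$ we use the truncation
\begin{equation}\label{T}
 \Phi_\ell(\xi):=\tfrac12(|\xi|-\ell)_+^2,\qquad T_\ell(\xi):=D\Phi_\ell(\xi)=\Big(1-\frac{\ell}{|\xi|}\Big)_+\xi .
\end{equation}
The function $\Phi_\ell$ is convex, and $(1-\ell/|\xi|)_+I\le DT_\ell(\xi)\le I$ for $|\xi|\ne\ell$. Hence $T_\ell$ is $1$-Lipschitz and
\begin{align}
 \langle T_\ell(\xi)-T_\ell(\zeta),\xi-\zeta\rangle&\ge|T_\ell(\xi)-T_\ell(\zeta)|^2, \label{T1}\\
 \langle T_\ell(\xi)-T_\ell(\zeta),\xi-\zeta\rangle&\ge\tfrac1{21}|\xi-\zeta|^2\qquad\mbox{if }|\xi|\ge2\ell. \label{T2}
\end{align}
For \eqref{T2}, note that at least one seventh of the segment $[\xi,\zeta]$ lies outside the ball of radius $\frac32\ell$, and there $DT_\ell\ge\frac13I$.

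We shall use the following classical facts about scalar functions.

\begin{proposition}\label{scalar}
{\rm(a)} Let $0\le m\in C_tL^2_x\cap L^2H^1$ in $Q_R$. Suppose there is $K$ such that, for every $\ell>0$ and every cutoff $\eta$, the function $w=(m-\ell)_+$ satisfies
$$
 \sup_t\int\eta^2w^2+\iint\eta^2|\nabla w|^2\le K\iint\Big((|\nabla\eta|^2+|\eta\eta_t|)w^2+\eta^2\chi_{\{m>\ell\}}\Big).
$$
Then $m$ is bounded in $Q_{R'}$ for every $R'<R$.

Next, let $\mathbf a$ be a measurable symmetric matrix with $K^{-1}I\le\mathbf a\le KI$. Let $0\le v\in L^\infty\cap L^2H^1$ satisfy
$$
 v_t-\dive(\mathbf a\nabla v)\le g+\dive G\quad\mbox{in }Q_1,\qquad \|g\|_{L^{q/2,r/2}}+\|G\|_{L^{q,r}}\le\varepsilon .
$$
There are constants $C=C(n,K)$ and $C'=C'(n,K,q,r)$ with the following properties.

{\rm(b)} $\sup_{Q_{1/2}}v\le C\|v\|_{L^2(Q_1)}+C'\varepsilon$.

{\rm(c)} If $v\le M$ in $Q_1$ and $|\{v\le M-\mu\}|\ge\mu>0$, then $v\le M-\theta+C'\varepsilon$ in $Q_\sigma$, where $\sigma,\theta>0$ depend only on $n,K,\mu$.
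\end{proposition}

Part (a) is local boundedness in parabolic De Giorgi classes \cite[Ch.~II, \S6]{LSU}. For $\varepsilon=0$, parts (b) and (c) follow from the local maximum principle and the weak Harnack inequality \cite{Mo,Tr}. The general case follows by subtracting the solution with right hand side $g+\dive G$ and zero data on the parabolic boundary. That solution is bounded by a multiple of $\varepsilon$, see \cite{AS} or \cite[Ch.~III, \S7]{LSU}.

The next lemma approximates a weak solution by solutions of nondegenerate systems. Given a number $\epsilon_j\in(0,1)$, put
$$
 b_j(s):=\big(\min\{\max\{s,\epsilon_j\},1/\epsilon_j\}\big)^{p-2},\qquad A_j(\xi):=b_j(|\xi|)\xi .
$$
The map $A_j$ is Lipschitz and strongly monotone, and $s\mapsto sb_j(s)$ is increasing.

\begin{lemma}[Approximation]\label{approx}
Let $u$ be a weak solution of \eqref{Eq} and $\omega=du$. There are numbers $\epsilon_j\to0$, smooth forms $f_j$ on $\overline{Q_{7/8}}$, and forms $\omega_j\in L^2(Q_{7/8})$ such that:
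\begin{enumerate}
\item $\omega_j\in L^2H^1$ in $Q_R$ for every $R<\frac78$, and $\omega_j$ solves \eqref{om} with $A_j,f_j$ in place of $A,f$;
\item $f_j\to f$ in $L^2(Q_{7/8})$, and $\|f_j\|_{L^{q,r}(Q_{7/8})}\le\|f\|_{L^{q,r}(Q_1)}$;
\item $\iint_{Q_{7/8}}b_j(|\omega_j|)|\omega_j|^2\le C\big(1+\iint_{Q_1}|\omega|^p\big)$, with $C$ universal;
\item $\omega_j\to\omega$ almost everywhere in $Q_{7/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar u_j,\bar\omega_j,\bar E_j,f_j$ be space-time mollifications of $u,\omega,A(\omega),f$, with kernels that sample only earlier times. They are smooth on $\overline{Q_{7/8}}$, assertion (2) holds, and
$$
 d\bar u_j=\bar\omega_j,\qquad \partial_t\bar u_j+d^*\bar E_j=f_j .
$$
Let $K=\max\{4,4^{1/(p-1)}\}$. Choose $\epsilon_j\to0$ so small that
$$
 h_j:=\epsilon_j+|\bar\omega_j|+|\bar E_j|^{\frac1{p-1}}\le\frac1{K\epsilon_j}\quad\mbox{in }Q_{7/8}.
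$$
Note that $h_j\to2|\omega|$ in $L^p(Q_{7/8})$.

Let $\mathcal V$ be the closure of $C_c^\infty(B_{7/8};\Lambda^{k-1})$ in the norm $\|\varphi\|_{L^2}+\|d\varphi\|_{L^2}$. The existence theorem for monotone evolution equations \cite[Ch.~2, \S1]{Li} gives $w_j\in L^2_t\mathcal V\cap C_tL^2_x$, with $\partial_tw_j\in L^2_t\mathcal V'$ and zero initial value, such that
\begin{equation}\label{wj}
 \langle\partial_tw_j,\varphi\rangle+\int_{B_{7/8}}\langle A_j(\bar\omega_j+dw_j)-\bar E_j,d\varphi\rangle=0\qquad\mbox{for all }\varphi\in\mathcal V .
\end{equation}
Set $u_j=\bar u_j+w_j$ and $\omega_j=du_j$. Then $\partial_tu_j+d^*A_j(\omega_j)=f_j$.

Exact test forms in \eqref{wj} show that $d^*w_j$ does not depend on time, so $d^*w_j=0$. Since $\|\nabla\varphi\|_{L^2}^2=\|d\varphi\|_{L^2}^2+\|d^*\varphi\|_{L^2}^2$ for compactly supported $\varphi$, it follows that $\nabla u_j\in L^2(Q_R)$ for $R<\frac78$. Now let $D_h$ be a spatial difference quotient and $\eta$ a cutoff for $Q_{7/8}$. Test the equation for $D_hu_j$ with $\eta^2D_hu_j$. As $A_j$ is Lipschitz and strongly monotone, we get
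$$
 \iint\eta^2|D_h\omega_j|^2\le C(j,\eta)\iint_{\operatorname{supp}\eta}\big(|D_hu_j|^2+|D_hf_j|^2\big).
$$
Letting $h\to0$ proves (1).

Next, taking $\varphi=w_j$ in \eqref{wj} yields
\begin{equation}\label{Gneg}
 \iint_{Q_{7/8}}\mathcal G_j\le0,\qquad \mathcal G_j:=\langle A_j(\omega_j)-\bar E_j,\omega_j-\bar\omega_j\rangle .
\end{equation}
Where $|\omega_j|\ge Kh_j$, we have $|\bar\omega_j|\le\frac14|\omega_j|$ and $|\bar E_j|\le\frac14(Kh_j)^{p-1}\le\frac14|A_j(\omega_j)|$. Elsewhere $|A_j(\omega_j)|\le(Kh_j)^{p-1}$. In both cases,
\begin{equation}\label{Glow}
 \mathcal G_j\ge\tfrac13\,b_j(|\omega_j|)|\omega_j|^2-Ch_j^p .
\end{equation}
Together with \eqref{Gneg}, this gives (3).

Pass to a subsequence along which $\bar\omega_j\to\omega$ and $\bar E_j\to A(\omega)$ almost everywhere, and fix a point of convergence. Along any subsequence with $|\omega_j|\to\infty$ at that point, \eqref{Glow} gives $\mathcal G_j\to\infty$. Along any subsequence with $\omega_j\to\zeta$, we have $\mathcal G_j\to\langle A(\zeta)-A(\omega),\zeta-\omega\rangle$, which is positive unless $\zeta=\omega$. Hence the negative part of $\mathcal G_j$ tends to zero almost everywhere, and also in $L^1$, by \eqref{Glow} and dominated convergence. By \eqref{Gneg}, $\mathcal G_j\to0$ in $L^1$, and so almost everywhere along a further subsequence. The same two cases now give (4).
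\end{proof}

\begin{remark}[Scaling]\label{scaling}
Let $u$ solve \eqref{Eq}, and suppose that $B_\rho(x_0)\times(t_0-\rho^2\lambda^{2-p},t_0)\subset Q_1$. Then
$$
 \tilde u(x,t):=\frac{1}{\lambda\rho}\,u(x_0+\rho x,\,t_0+\rho^2\lambda^{2-p}t)
$$
solves \eqref{Eq} in $Q_1$. At corresponding points, $d\tilde u=du/\lambda$ and the source is $\tilde f=\rho\lambda^{1-p}f$. Therefore
$$
 \|\tilde f\|_{L^{q,r}(Q_1)}\le\rho^{1-\kappa}\lambda^{-\varpi}\|f\|_{L^{q,r}(Q_1)},\qquad \varpi:=1+(p-2)\Big(1-\frac1r\Big).
$$
\end{remark}

\section{$L^\infty$ and energy estimates}

In this section we show that $du$ is bounded, and that $\Phi_\ell(du)$ is a subsolution of a scalar equation. Both facts come from a single energy inequality for the approximations of Lemma \ref{approx}.

In the next two lemmas we drop the index $j$. We put
$$
 m=|\omega|,\quad \hat m=\max\{m,\ell\},\quad \nu=\omega/\hat m,\quad \hat b=b(\hat m),\quad E=b(m)\omega,\quad T=T_\ell(\omega),\quad v=\Phi_\ell(\omega).
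$$
The quantity $\gamma=\hat m\,b'(\hat m)/b(\hat m)$ equals $0$ or $p-2$. Its value at the two corners of $b$ is immaterial, since $\nabla m=0$ almost everywhere on each level set of $m$. Define
\begin{equation}\label{aij}
 \mathbf a_{il}:=\hat b\,\big(\delta_{il}+\gamma\langle\iota_i\nu,\iota_l\nu\rangle\big),\qquad G_i:=\langle e_i\wedge f,T\rangle .
\end{equation}
By \eqref{alg}, $|G|\le|f||T|$ and
\begin{equation}\label{ell}
 c_0\hat b\,I\le\mathbf a\le\max\{1,p-1\}\,\hat b\,I,\qquad c_0:=\min\{1,p-1\}.
\end{equation}

\begin{lemma}\label{energy}
For each approximation, $m$ is bounded in $Q_{13/16}$. For every $\ell>0$,
\begin{equation}\label{sub}
 v_t-\dive(\mathbf a\nabla v)\le C\,\hat b^{-1}|f|^2+\dive G\quad\mbox{in }Q_{13/16}.
\end{equation}
Moreover, for every constant $\xi\in\Lambda^k$,
\begin{equation}\label{cacc}
 \iint_{Q_{2/3}}\hat b\,|\nabla T|^2\le C\iint_{Q_{3/4}}(1+\hat b^{-1})\Big(|\omega-\xi|^2+\big|E-b(|\xi|)\xi\big|^2+|f|^2\Big).
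\end{equation}
The constant $C$ is universal.
\end{lemma}

\begin{proof}
Write $S_i=S_i[E]$. Almost everywhere on $\{m\le\ell\}$, the quantities $T$, $\nabla T$ and $\nabla v$ vanish. On $\{m>\ell\}$ the chain rule and $d\omega=0$ give
$$
 \partial_iE=\hat b\,(\partial_i\omega+\gamma\,\partial_im\,\nu),\qquad dE=\hat b\,\gamma\,dm\wedge\nu,\qquad \langle\partial_i\omega,\nu\rangle=\partial_im .
$$
By \eqref{alg}, $S_i=\hat b\,(\partial_i\omega+\gamma\,dm\wedge\iota_i\nu)$ there. Hence $\langle S_i,\nu\rangle=(\mathbf a\nabla m)_i$, and so
\begin{equation}\label{flux}
 \langle S_i,T\rangle=(\mathbf a\nabla v)_i .
\end{equation}
On the same set, \eqref{null} gives
$$
 \sum_i\langle S_i,\partial_i\omega\rangle=\hat b\,\big(|\nabla\omega|^2+\gamma|\nabla m|^2\big)\ge c_0\hat b\,|\nabla\omega|^2 .
$$
Since $\partial_iT=(1-\frac\ell m)\partial_i\omega+\frac\ell m\,\partial_im\,\nu$ is a convex combination, we conclude that
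\begin{equation}\label{coer}
 \sum_i\langle S_i,\partial_iT\rangle\ge c_0\hat b\Big[\Big(1-\frac\ell m\Big)|\nabla\omega|^2+\frac\ell m|\nabla m|^2\Big]\ge c_0\hat b\,|\nabla T|^2 .
\end{equation}

Put
$$
 T^\xi=T-T_\ell(\xi),\qquad v^\xi=v-\Phi_\ell(\xi)-\langle T_\ell(\xi),\omega-\xi\rangle .
$$
Then $|T^\xi|\le|\omega-\xi|$ and $0\le v^\xi\le\frac12|\omega-\xi|^2$. Let $\psi$ be a cutoff for $Q_{7/8}$. Away from the parabolic boundary we have $\omega\in L^2H^1$ and $\omega_t\in L^2H^{-1}$. We may therefore test \eqref{om} with $\psi T^\xi$ and use the chain rule in time. By \eqref{coer} and Young's inequality,
\begin{equation}\label{master}
\begin{split}
 \int\psi v^\xi\Big|_{t=t_1}+\frac{c_0}2\iint\psi\,\hat b\,|\nabla T|^2&+\sum_i\iint\partial_i\psi\,\langle S_i+e_i\wedge f,T^\xi\rangle\\
 &\le\iint\Big(\psi_tv^\xi+C\psi\,\hat b^{-1}|f|^2\chi_{\{m>\ell\}}\Big),
\end{split}
\end{equation}
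where $t_1\le0$ is arbitrary and the double integrals extend over $t<t_1$.

For $\xi=0$, inequality \eqref{master} and identity \eqref{flux} give \eqref{sub}.

Next take $\xi=0$ and $\psi=\eta^2$. Let $w=(m-\ell)_+=|T|$, so that $\nabla v=w\nabla w$ and $|\nabla w|\le|\nabla T|$. For a fixed approximation, $f$ is bounded and $b$ lies between two positive constants. Thus \eqref{master}, \eqref{flux} and Young's inequality give the hypothesis of Proposition \ref{scalar}(a), and $m$ is bounded in $Q_{13/16}$.

Finally, take $\psi=\eta^2$, where $\eta$ is a fixed cutoff for $Q_{3/4}$ equal to $1$ in $Q_{2/3}$. We have $S_i=S_i[E^\xi]$ with $E^\xi=E-b(|\xi|)\xi$. Integrating by parts in $x$,
$$
 \Big|\sum_i\iint\partial_i\psi\,\langle S_i,T^\xi\rangle\Big|\le C\iint_{Q_{3/4}}|E^\xi|\big(\eta|\nabla T|+|T^\xi|\big).
$$
Inserting this in \eqref{master} and absorbing the gradient term proves \eqref{cacc}.
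\end{proof}

The bound on $m$ obtained so far depends on $j$. We now remove this dependence.

\begin{lemma}\label{bound}
We have $m\le M_0$ in $Q_{3/4}$, where $M_0\ge1$ depends only on $n,k,N,p,q,r$ and on upper bounds for $\|du\|_{L^p(Q_1)}$ and $\|f\|_{L^{q,r}(Q_1)}$.
\end{lemma}

\begin{proof}
Let $\mathcal E\ge1$ bound the right hand sides of the inequalities in Lemma \ref{approx}(2) and (3). Suppose that
$$
 m\le M\quad\mbox{in }Q_R,\qquad M\ge1,\qquad \tfrac34\le R\le\tfrac{13}{16}.
$$
Take $\ell=M/4$. In $Q_R$, the ratio $\hat b/b(M)$ lies between two positive universal constants. Also
\begin{equation}\label{bM}
 b(M)\ge M^{-(2-p)_+}\ge M^{-1}.
\end{equation}
Consider a cylinder $\mathcal Q=B_\rho(x_0)\times(t_0-\rho^2/b(M),t_0)\subset Q_R$, and map it onto $Q_1$ by translating and dilating $x$ and $t$. In the new variables, put $\tilde v=v/M^2$ and $\tilde f=\rho f/(Mb(M))$. By \eqref{sub} and \eqref{ell}, $\tilde v$ satisfies the inequality of Proposition \ref{scalar} with universal ellipticity, with $g=C|\tilde f|^2$ and with $|G|\le|\tilde f|$. By \eqref{bM},
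$$
 \|\tilde f\|_{L^{q,r}(Q_1)}\le\rho^{1-\kappa}M^{-1}b(M)^{\frac1r-1}\mathcal E\le\rho^{1-\kappa}\mathcal E .
$$
Since $\tilde v\le1$ and $v$ vanishes where $m\le M/4$, Lemma \ref{approx}(3) gives
$$
 \|\tilde v\|_{L^2(Q_1)}^2\le\frac{b(M)}{\rho^{n+2}}\,\big|\mathcal Q\cap\{m>M/4\}\big|\le\frac{C\mathcal E}{\rho^{n+2}M^2}.
$$
Choose $\rho=(K\mathcal E/M^2)^{1/(n+2)}$ with $K$ a large universal constant. If $M\ge M_0$ and $M_0$ is large, Proposition \ref{scalar}(b) gives $\tilde v\le\frac1{32}$ in $Q_{1/2}$. This means that $m\le M/2$ in the corresponding part of $\mathcal Q$.

By \eqref{bM}, $\mathcal Q\subset Q_D(x_0,t_0)$ with
$$
 D=(K\mathcal E)^{\frac1{n+2}}M^{-\vartheta},\qquad \vartheta:=\frac2{n+2}-\frac{(2-p)_+}2 .
$$
The assumption $p>\frac{2n}{n+2}$ says exactly that $\vartheta>0$. Letting $(x_0,t_0)$ vary in $\overline{Q_{R-D}}$, we obtain
\begin{equation}\label{half}
 m\le M\ \mbox{ in }Q_R\quad\Longrightarrow\quad m\le M/2\ \mbox{ in }Q_{R-D}.
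\end{equation}
Enlarge $M_0$ so that $(K\mathcal E)^{\frac1{n+2}}\sum_{i\ge0}(2^iM_0)^{-\vartheta}\le\frac1{16}$. By Lemma \ref{energy}, $m\le2^JM_0$ in $Q_{13/16}$ for some integer $J$. Applying \eqref{half} $J$ times proves the lemma.
\end{proof}

\begin{theorem}\label{Linfty}
Let $u$ be a weak solution of \eqref{Eq} and $\omega=du$. Then $|\omega|\le M_0$ in $Q_{3/4}$, with $M_0$ as in Lemma \ref{bound}. If $u$ is normalized, then for every constant $\xi\in\Lambda^k$,
\begin{equation}\label{C}
 \iint_{Q_{2/3}}|\nabla T_{1/8}(\omega)|^2\le C\iint_{Q_1}\Big(|\omega-\xi|^2+|A(\omega)-A(\xi)|^2+|f|^2\Big).
\end{equation}
In that case $v=\Phi_{1/8}(\omega)$ also satisfies
\begin{equation}\label{S}
 v_t-\dive(\mathbf a\nabla v)\le C|f|^2+\dive G\quad\mbox{in }Q_{2/3},\qquad |G|\le|f|,
\end{equation}
for a measurable symmetric matrix $\mathbf a$. The constant $C$ and the ellipticity constants of $\mathbf a$ are universal.
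\end{theorem}

\begin{proof}
The bound follows from Lemmas \ref{bound} and \ref{approx}(4). Take $\ell=\frac18$. In $Q_{3/4}$ the forms $\omega_j$ converge boundedly almost everywhere, and for large $j$ we have $\hat b_j=\hat m_j^{p-2}$ and $\gamma_j=p-2$. Thus $\hat b_j$ and the matrix \eqref{aij} are fixed continuous functions of $\omega_j$, and they too converge boundedly almost everywhere.

By \eqref{cacc}, $\nabla T_\ell(\omega_j)$ and $\nabla\Phi_\ell(\omega_j)$ converge weakly in $L^2(Q_{2/3})$ to $\nabla T_\ell(\omega)$ and $\nabla\Phi_\ell(\omega)$. Hence \eqref{sub} passes to the limit, and so does \eqref{cacc}, by lower semicontinuity. For a normalized solution, the limit of $\hat m_j$ lies in $[\frac18,1]$. This gives \eqref{C} and \eqref{S}.
\end{proof}

\section{Estimates in the nondegenerate regime}

We now consider normalized solutions for which $|du|$ is close to $1$ on most of the cylinder. We show that $du$ is then close to a nonzero constant, and that it inherits regularity from the system linearized at that constant. From here on $T$ denotes the map $T_{1/8}$.

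Compactness enters through the following observation. Suppose that $\zeta_j\rightharpoonup\zeta$ in $L^2(Q_{2/3})$, that $\partial_t\zeta_j$ is bounded in $L^2H^{-2}$, and that $Z_j$ is bounded in $L^2H^1$. By the Aubin--Lions lemma \cite[Ch.~1, \S5]{Li}, $\zeta_j\to\zeta$ strongly in $L^2H^{-1}$. Therefore
\begin{equation}\label{AL}
 \iint_{Q_{2/3}}\eta\,\langle Z_j,\zeta_j-\zeta\rangle\to0,
\end{equation}
where $0\le\eta\in C_c^\infty(B_{2/3})$ is a fixed function equal to $1$ in $B_{1/2}$.

\begin{lemma}\label{linear}
Let $\frac12\le|\xi|\le1$ and $L=DA(\xi)$. Suppose that $\zeta\in L^2(Q_1;\Lambda^k)$ satisfies $d\zeta=0$ and $\zeta_t+dd^*(L\zeta)=0$. Then $\zeta$ is smooth on $\overline{Q_{2/3}}$, and there $|\nabla\zeta|+|\zeta_t|\le C\|\zeta\|_{L^2(Q_1)}$ with $C$ universal.
\end{lemma}

\begin{proof}
After mollifying as in Lemma \ref{approx}, we may assume that $\zeta$ is smooth. The operator $L$ is symmetric and positive definite, with universal bounds. Test $\zeta_t=\sum_i\partial_iS_i[L\zeta]$ with $\zeta$ times the square of a cutoff. By \eqref{null},
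$$
 \|\nabla\zeta\|_{L^2(Q_{R'})}\le C(R-R')^{-1}\|\zeta\|_{L^2(Q_R)}\qquad\mbox{for }R'<R<1 .
$$
Derivatives of $\zeta$ solve the same system, so all spatial derivatives are bounded in $L^2(Q_{2/3})$. The equation converts time derivatives into spatial ones, and Sobolev's embedding finishes the proof.
\end{proof}

\begin{lemma}\label{decay}
There are universal constants $\tau,\varepsilon_0\in(0,\frac12)$ with the following property. Let $u$ be a normalized solution and $\omega=du$. Suppose that $\frac12\le|\xi|\le1$, that $0<\delta\le\varepsilon_0$, and that
$$
 \fint_{Q_1}|\omega-\xi|^2\le\delta^2,\qquad \|f\|_{L^2(Q_1)}\le\varepsilon_0\delta .
$$
Then the mean value $\xi'$ of $\omega$ over $Q_\tau$ satisfies $\fint_{Q_\tau}|\omega-\xi'|^2\le\tau\delta^2$.
\end{lemma}

\begin{proof}
Choose a universal $\tau$ such that every $\zeta$ as in Lemma \ref{linear} with $\fint_{Q_1}|\zeta|^2\le1$ satisfies
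\begin{equation}\label{tau}
 \fint_{Q_\tau}\Big|\zeta-\fint_{Q_\tau}\zeta\Big|^2\le C\tau^2\le\frac\tau2 .
\end{equation}
Suppose that the assertion fails for $\varepsilon_0=1/j$, with data $\omega_j,\xi_j,\delta_j,f_j$. Set
$$
 \zeta_j=\frac{\omega_j-\xi_j}{\delta_j},\qquad E_j=\frac{A(\omega_j)-A(\xi_j)}{\delta_j}.
$$
Along a subsequence, $\xi_j\to\xi$ and $\zeta_j\rightharpoonup\zeta$ in $L^2(Q_1)$. The map $A$ is bounded on the unit ball and smooth away from the origin. Since $|\xi_j|\ge\frac12$, it follows that
$$
 |E_j|\le C|\zeta_j|,\qquad |E_j-DA(\xi_j)\zeta_j|\le C\delta_j|\zeta_j|^2 .
$$
We also have $d\zeta_j=0$ and $\partial_t\zeta_j+dd^*E_j=d(f_j/\delta_j)$, where $f_j/\delta_j\to0$ in $L^2$. Hence $\partial_t\zeta_j$ is bounded in $L^2H^{-2}$, and $\zeta$ satisfies the hypotheses of Lemma \ref{linear}.

Consider
$$
 Z_j:=\frac{T(\xi_j+\delta_j\zeta_j)-T(\xi_j+\delta_j\zeta)}{\delta_j}.
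$$
This sequence is bounded in $L^2H^1$ on $Q_{2/3}$, by \eqref{C}, the smoothness of $\zeta$ and the Lipschitz bound for $T$. For large $j$ we have $|\xi_j+\delta_j\zeta|\ge\frac14$ in $Q_{2/3}$. Then \eqref{T2} and \eqref{AL} give
$$
 \iint_{Q_{1/2}}|\zeta_j-\zeta|^2\le21\iint_{Q_{2/3}}\eta\,\langle Z_j,\zeta_j-\zeta\rangle\to0 .
$$
By \eqref{tau}, the assertion holds for large $j$, a contradiction.
\end{proof}

\begin{lemma}\label{entry}
Given $\delta>0$, there is $\mu\in(0,\frac12)$, depending only on $\delta,n,k,N,p$, with the following property. If $u$ is a normalized solution with $\|f\|_{L^2(Q_1)}\le\mu$ and
\begin{equation}\label{nondeg}
 \big|Q_{1/2}\cap\{|du|\le1-\mu\}\big|<\mu,
\end{equation}
then $\fint_{Q_{1/4}}|du-\xi|^2\le\delta^2$ for some constant $\xi$ with $|\xi|=1$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\omega_j=du_j$ with $\mu_j\to0$. We may assume that $\omega_j\rightharpoonup\omega$ in $L^2(Q_1)$. By \eqref{C} with $\xi=0$, we can apply \eqref{AL} with $\zeta_j=\omega_j$ and $Z_j=T(\omega_j)$. Together with weak convergence, this gives
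$$
 \iint_{Q_{2/3}}\eta\,\langle T(\omega_j)-T(\omega),\omega_j-\omega\rangle\to0 .
$$
By \eqref{T1}, $T(\omega_j)$ converges strongly in $L^2(Q_{1/2})$.

In $Q_{1/2}$ we have $|\omega_j|\to1$ in measure. Thus $T(\omega_j)-\frac78\omega_j\to0$ and $A(\omega_j)-\omega_j\to0$ in $L^2(Q_{1/2})$. It follows that $\omega_j\to\omega$ strongly there, that $|\omega|=1$, and that $\omega_t+dd^*\omega=0$. Since $d\omega=0$, the form $\omega$ solves the heat equation in $Q_{1/2}$, and
$$
 0=(\Delta-\partial_t)|\omega|^2=2|\nabla\omega|^2 .
$$
So $\omega$ is a constant of length one, a contradiction.
\end{proof}

\begin{proposition}\label{nondegenerate}
Let $\beta=\min\{\frac12,1-\kappa\}$. There are a universal $\mu\in(0,\frac12)$ and constants $\varepsilon_1,C>0$, depending also on $q$ and $r$, such that the following holds. If $u$ is a normalized solution satisfying \eqref{nondeg} and $\|f\|_{L^{q,r}(Q_1)}\le\varepsilon_1$, then
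\begin{equation}\label{oscnd}
 \osc_{Q_\rho}du\le C\rho^\beta\qquad\mbox{for all }0<\rho\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\omega=du$, fix $z\in\overline{Q_{1/8}}$, and put $\rho_i=\tau^i/8$. Rescale $u$ from $Q_{\rho_i}(z)$ to $Q_1$ as in Remark \ref{scaling}, with $\lambda=1$. The result is a normalized solution whose source $f_i$ satisfies $\|f_i\|_{L^2(Q_1)}\le C_1\varepsilon_1\tau^{i\beta}$. Define
$$
 \delta_i:=\delta_*\tau^{i/2}+\frac{C_1\varepsilon_1}{\varepsilon_0}\,\tau^{i\beta}.
$$
Then $\|f_i\|_{L^2}\le\varepsilon_0\delta_i$ and $\tau\delta_i^2\le\delta_{i+1}^2$. We first choose $\delta_*$ universal, and then $\varepsilon_1$, so that
\begin{equation}\label{sum}
 \sum_{i\ge0}\delta_i\le\min\big\{\varepsilon_0,\tfrac12\tau^{\frac{n+2}2}\big\}.
\end{equation}
Let $\mu$ be given by Lemma \ref{entry} for $\delta=2^{-(n+2)/2}\delta_*$. Decrease $\varepsilon_1$ so that this lemma applies, and call the resulting unit form $\xi_0$. For $i\ge1$, let $\xi_i$ be the mean of $\omega$ over $Q_{\rho_i}(z)$. We claim that
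\begin{equation}\label{ind}
 \tfrac12\le|\xi_i|\le1,\qquad \fint_{Q_{\rho_i}(z)}|\omega-\xi_i|^2\le\delta_i^2\qquad\mbox{for all }i\ge0 .
\end{equation}
The case $i=0$ holds because $Q_{1/8}(z)\subset Q_{1/4}$. Assume \eqref{ind} up to the index $i$. Lemma \ref{decay} gives the integral bound for $i+1$. Moreover $|\xi_{l+1}-\xi_l|\le\tau^{-(n+2)/2}\delta_l$ for $l\le i$, so $|\xi_{i+1}|\ge\frac12$ by \eqref{sum}. This proves the claim.

Consequently $\xi_i$ converges to a limit $\xi(z)$, and
$$
 \fint_{Q_\rho(z)}|\omega-\xi(z)|^2\le C\rho^{2\beta}\qquad\mbox{for }\rho\le\tfrac18 .
$$
By Lebesgue's differentiation theorem, $\xi(z)=\omega(z)$ almost everywhere. If $z,z'\in Q_{1/8}$ are at parabolic distance $\rho\le\frac1{16}$, then $Q_{2\rho}(z)\cap Q_{2\rho}(z')$ has measure at least $c\rho^{n+2}$. Hence $|\xi(z)-\xi(z')|\le C\rho^\beta$. This proves \eqref{oscnd} for small $\rho$, and for the remaining values it follows from $|\omega|\le1$.
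\end{proof}

\section{H\"older regularity}\label{sec:holder}

When \eqref{nondeg} fails, the subsolution property forces $|du|$ to decrease in a smaller cylinder. This gives an alternative that can be iterated.

\begin{lemma}\label{alt}
There are universal constants $\sigma,\theta\in(0,\frac12]$, and $\varepsilon>0$ depending also on $q$ and $r$, such that every normalized solution with $\|f\|_{L^{q,r}(Q_1)}\le\varepsilon$ satisfies either \eqref{oscnd} or
\begin{equation}\label{drop}
 |du|\le1-\theta\quad\mbox{in }Q_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Take $\mu$ and $\varepsilon_1$ from Proposition \ref{nondegenerate}, and let $\varepsilon\le\varepsilon_1$. If \eqref{nondeg} holds, so does \eqref{oscnd}. Suppose it fails. The function $v=\Phi_{1/8}(du)$ satisfies $v\le M:=\frac12(\frac78)^2$, and $v\le M-\frac\mu2$ on a subset of $Q_{1/2}$ of measure at least $\mu$. Apply Proposition \ref{scalar}(c) to \eqref{S}, after dilating $Q_{1/2}$ onto $Q_1$. We obtain $v\le M-\theta'+C'\varepsilon$ in $Q_\sigma$, with $\sigma$ and $\theta'$ universal. Choosing $\varepsilon$ with $C'\varepsilon\le\theta'/2$ gives \eqref{drop}.
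\end{proof}

\begin{theorem}\label{main}
Let $p>\frac{2n}{n+2}$. There is a universal $\alpha_0\in(0,\frac12]$ with the following property. Let $u$ be a weak solution of \eqref{Eq} with $f\in L^{q,r}(Q_1)$ and $\frac nq+\frac2r<1$. Let $\alpha$ be given by \eqref{alpha}, and put $\Theta=2+\alpha(2-p)_+$. Then $du$ has a continuous representative in $Q_{1/2}$, and
$$
 |du(x,t)|\le C,\qquad |du(x,t)-du(x',t')|\le C\big(|x-x'|+|t-t'|^{1/\Theta}\big)^\alpha
$$
for all $(x,t),(x',t')\in Q_{1/2}$. The constant $C$ depends only on $n,k,N,p,q,r$ and on upper bounds for $\|du\|_{L^p(Q_1)}$ and $\|f\|_{L^{q,r}(Q_1)}$.
\end{theorem}

\begin{proof}
With $\sigma,\theta,\varepsilon$ from Lemma \ref{alt}, set
$$
 s:=2^{-\frac{|p-2|}2}\sigma,\qquad \alpha_0:=\min\Big\{\frac12,\frac{\log(1-\theta)}{\log s}\Big\},\qquad \lambda:=s^\alpha .
$$
Then $\alpha\le\beta$, and
\begin{equation}\label{choices}
 \tfrac12\le1-\theta\le\lambda<1,\qquad s^\Theta\le s^2\lambda^{2-p}\le\sigma^2,\qquad s^{1-\kappa}\lambda^{-\varpi}\le1 .
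\end{equation}

By Theorem \ref{Linfty}, $|du|\le M_0$ in $Q_{3/4}$. Fix $z_0\in\overline{Q_{1/2}}$. Apply Remark \ref{scaling} at $z_0$, with amplitude $M_0$ and a small radius $\rho_0$ that depends only on the data. We obtain a normalized solution $u_0$ whose source has $L^{q,r}$ norm at most $\varepsilon$. We claim that
\begin{equation}\label{goal}
 \osc_{\mathcal C_\rho}du_0\le C\rho^\alpha\qquad\mbox{for }0<\rho\le1,\qquad \mathcal C_\rho:=B_\rho\times(-\rho^\Theta,0).
\end{equation}

Let $u_i$ be the rescaling of $u_0$ at the origin with radius $s^i$ and amplitude $\lambda^i$. It describes $u_0$ in the cylinder
$$
 \mathcal Q_i=B_{s^i}\times\big(-(s^2\lambda^{2-p})^i,0\big).
$$
By \eqref{choices}, the source of every $u_i$ has norm at most $\varepsilon$. Again by \eqref{choices}, if $u_i$ satisfies \eqref{drop}, then $u_{i+1}$ is normalized. Let $J\in\{0,1,\dots,\infty\}$ be the first index for which \eqref{drop} fails. Then $|du_0|\le\lambda^i$ in $\mathcal Q_i$ for all finite $i\le J$. If $J$ is finite, $u_J$ satisfies \eqref{oscnd}, by Lemma \ref{alt}.

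Suppose first that $s^{i+1}<\rho\le s^i$ with $i<J$. Then $\mathcal C_\rho\subset\mathcal Q_i$, and
$$
 \osc_{\mathcal C_\rho}du_0\le2\lambda^i\le2s^{-\alpha}\rho^\alpha .
$$
Otherwise $J$ is finite and $\rho\le s^J$. Since $\Theta\ge2$, we have $\rho^\Theta\le(\rho/s^J)^2(s^2\lambda^{2-p})^J$. So the $J$-th rescaling maps $\mathcal C_\rho$ into $Q_{\rho/s^J}$, and
$$
 \osc_{\mathcal C_\rho}du_0\le C\lambda^J(\rho/s^J)^\beta\le C\rho^\alpha .
$$
This proves \eqref{goal}. Since $z_0\in\overline{Q_{1/2}}$ is arbitrary and $\rho_0,M_0$ do not depend on it, the theorem follows.
\end{proof}

\begin{corollary}\label{cor}
Let $p>\frac65$, $a\equiv1$ and $f\in L^{q,r}(Q_1)$ with $\frac3q+\frac2r<1$. Let $H\in L^\infty_tL^2_x$, with $\curl H\in L^p$, solve \eqref{Max} in $Q_1\subset\R^{3+1}$ in the sense of distributions. Then $H$, $\nabla H$ and the electric field $|\curl H|^{p-2}\curl H$ are H\"older continuous in $Q_{1/4}$.
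\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $u=\sum_iH_i\,dx^i$. It shows that $J=\curl H$ is H\"older continuous in $Q_{1/2}$, and hence so is the electric field. Since $-\Delta H=\curl J$, Schauder estimates bound $H(\cdot,t)$ in $C^{1,\alpha}(B_{3/8})$, uniformly for almost every $t\in(-\frac14,0)$.

Let $H_\rho$ be the spatial mollification of $H$ at a scale $\rho\le\frac18$. In $Q_{1/4}$ we have $|\nabla H-\nabla H_\rho|\le C\rho^\alpha$. The equation, the bound on $J$ and $f\in L^2$ give
$$
 |\nabla H_\rho(x,t)-\nabla H_\rho(x,t')|\le C\rho^{-5/2}|t-t'|^{1/2}.
$$
The choice $\rho=\frac18|t-t'|^{1/10}$ shows that $\nabla H$ is H\"older continuous in time. The same argument applies to $H$.
\end{proof}

\begin{remark}
For $p\ge2$ and $r=\infty$, the second number in \eqref{alpha} cannot be increased for the Maxwell system. Indeed, for $\gamma>0$ the stationary field $H=|x|^\gamma\,e_3\times x$ is divergence free. Its curl is homogeneous of degree $\gamma$ and vanishes only at the origin. The corresponding source is smooth away from the origin and homogeneous of degree $\gamma(p-1)-1$. It belongs to $L^q(B_1)$ as soon as $\gamma>(1-\frac3q)/(p-1)$. On the other hand, $\alpha_0$ comes from a compactness argument, and we do not determine its best value.
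\end{remark}

\section{Blow-up for measurable resistivities}

In this last section we return to \eqref{Max} with a variable resistivity. For the scalar equation $u_t=\dive(a|\nabla u|^{p-2}\nabla u)$, bounded solutions are H\"older continuous whenever $a(x,t)$ is measurable and lies between two positive constants \cite{DiB}. We show that the magnetic field behaves differently.

In the example, an axial current is squeezed into a shrinking cylinder. We prescribe the solution first and then read off the coefficient. This device was used by Pierre and Schmitt \cite{PS} for equations in nondivergence form, and by Mooney \cite{Moo} for complex valued parabolic equations. The link with \cite{PS} is that, for $p=2$, the stream function $\psi$ of a planar field solves $\psi_t=a\Delta\psi$.

\begin{theorem}\label{blow}
Let $p>1$ and $0<\beta\le1$. There are a measurable function $a$ on $\R^3\times(-\infty,0)$, with $K^{-1}\le a\le K$ for some $K=K(p,\beta)$, and a locally Lipschitz solution $H$ of \eqref{Max} with $f=0$, such that
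$$
 H\in L^\infty_tL^2_x(Q_1),\qquad \curl H\in L^p(Q_1),
$$
and such that, for some $c>0$,
\begin{equation}\label{limit}
 H(x,t)\longrightarrow c\,(x_1^2+x_2^2)^{\frac\beta2-1}(-x_2,x_1,0)\qquad\mbox{as }t\uparrow0,
\end{equation}
pointwise off the $x_3$-axis and in $L^2(B_1)$. If $\beta<1$, then $\|H(\cdot,t)\|_{L^s(B_\rho)}\to\infty$ for every $\rho>0$ and every $s\ge\frac2{1-\beta}$. If $\beta=1$, then $H$ is bounded and the limit is discontinuous.
\end{theorem}

\begin{proof}
Set
$$
 \theta=\beta+(2-\beta)(p-1),\qquad L=2^{2/\beta},\qquad \delta=\frac{\beta}{2\theta}<\frac12,\qquad c_*=\frac\beta{\theta-\beta}.
$$
Define two continuous, piecewise smooth functions by
$$
 I(y)=\begin{cases}y^2,&0\le y\le1,\\ y^{\beta/2},&1\le y\le L,\\ 2(1-\delta)(y/L)^\beta+2\delta(y/L)^{\beta-\theta},&y\ge L,\end{cases}
$$
$$
 F(y)=\begin{cases}c_*+\frac\beta2+\big(1-\frac\beta2\big)y^2,&0\le y\le1,\\ c_*+2-y^{\beta/2},&1\le y\le L,\\ c_*(y/L)^{\beta-\theta},&y\ge L.\end{cases}
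$$
Differentiating on each of the three intervals, we find
\begin{equation}\label{ode}
 yF'=yI'-\beta I .
\end{equation}
The function $j(y):=I'(y)/y$ equals $2$ on $(0,1)$ and $\frac\beta2y^{\beta/2-2}$ on $(1,L)$. For $y>L$,
$$
 j(y)=\beta y^{-2}(y/L)^\beta\big[2-2\delta-(1-2\delta)(y/L)^{-\theta}\big],
$$
and the bracket lies in $[1,2]$. Thus $j$ is comparable to $(1+y)^{\beta-2}$, while $F$ is comparable to $(1+y)^{\beta-\theta}$. Since $\beta-\theta=(\beta-2)(p-1)$, the quotient $F/j^{p-1}$ lies between two positive constants.

Let $R(t)=(-\theta t)^{1/\theta}$, so that $R'=-R^{1-\theta}$. Write $\varrho=\sqrt{x_1^2+x_2^2}$, $y=\varrho/R$ and $X=\varrho^{-2}(-x_2,x_1,0)$. Define
$$
 H:=R^\beta I(y)\,X,\qquad a:=\frac{F(y)}{j(y)^{p-1}} .
$$
For $t<0$ the field $H$ is locally Lipschitz and divergence free, and
$$
 \curl H=R^{\beta-2}j(y)\,e_3,\qquad E:=a\,|\curl H|^{p-2}\curl H=R^{\beta-\theta}F(y)\,e_3 .
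$$
The field $E$ is also locally Lipschitz. Moreover
$$
 H_t=R^{\beta-\theta}(yI'-\beta I)\,X,\qquad \curl E=-R^{\beta-\theta}\,yF'\,X .
$$
By \eqref{ode}, $H$ solves \eqref{Max} with $f=0$.

Since $I(y)\le Cy^\beta$, we have $|H|\le C\varrho^{\beta-1}$, and this majorant belongs to $L^2(B_1)$. Also $|\curl H|\le C(\varrho+R)^{\beta-2}$. Using $|dt|=R^{\theta-1}dR$, we get
$$
 \iint_{Q_1}|\curl H|^p\le C\int_0^{R(-1)}\!\!\int_0^1(\varrho+R)^{(\beta-2)p}\,\varrho\,R^{\theta-1}\,d\varrho\,dR .
$$
The integrand is homogeneous of degree $2\beta-2>-2$ in $(\varrho,R)$, and $\theta>0$. So the integral is finite.

Finally, $R^\beta I(\varrho/R)\to2(1-\delta)L^{-\beta}\varrho^\beta$ as $R\to0$. This gives \eqref{limit} pointwise, and in $L^2(B_1)$ by dominated convergence. The limit has modulus $c\varrho^{\beta-1}$. For $\beta<1$, the blow-up of the $L^s$ norms follows from Fatou's lemma. For $\beta=1$, the field is bounded and the limit is discontinuous on the axis.
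\end{proof}

\begin{remark}
The singularity can be placed at an interior time. For $t>0$ take $a=1$, and continue $H$ in $B_1$ by the $L^2$ gradient flow of the convex functional $\frac1p\int_{B_1}|\curl H|^p$, starting from the limit in \eqref{limit}. By \cite[Ch.~III]{Br}, this flow is continuous in $L^2$ and its energy is integrable in time. The resulting field is a weak solution across $t=0$.
\end{remark}

\end{document}
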